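\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\FIN}{\mathrm{FIN}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\up}{^{\uparrow}}

\begin{document}

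\title{Cone avoiding closed sets without compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Liu proved that if a countable class $\cM$ closed under join computes no
strong constant-bound enumeration of a tree $Q\subseteq 2^{<\omega}$, then
every set or its complement has an infinite subset $G$ that computes none
together with $\cM$. For trees $Q\subseteq\omega^{<\omega}$ this is false.
We prove two theorems for arbitrary such trees, each of which contains
Liu's. One gives a necessary and sufficient condition for avoidance by a
set $G$ lying outside any prescribed effectively $F_\sigma$ ideal. The
other gives an infinite $G$ under a strictly weaker hypothesis. We show
that in the second setting no Borel condition is necessary and sufficient.
As an application, $\mathsf{RT}^2_2$ has an $\omega$-model containing no
infinite set on which Kolmogorov complexity is bounded below by a
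computable nondecreasing unbounded function.
\end{abstract}

\maketitle

\section{Introduction}

Which problems can be solved by every infinite subset of a set $A$ or of
its complement $\bar A$? The answer depends on the topological form of the
problem. A single noncomputable set can always be avoided (Dzhafarov and
Jockusch \cite{DJ}), and so can the compact class of completions of Peano
arithmetic (Liu \cite{Liu12}). The class of diagonally noncomputable (DNR)
functions, which is closed but not compact, cannot (Hirschfeldt et al.\
\cite{HJKLS}).

Throughout, $\cM$ is a nonempty countable class of sets closed under join
and downward under $\leq_T$, and
$\cM[G]=\{Y:(\exists C\in\cM)\ Y\leq_T C\oplus G\}$. An \emph{array} is any
sequence $X=(X_n)_{n\in\omega}$ of subsets of $\omega$. A tree
$Q\subseteq\omega^{<\omega}$ is regarded as the array of its levels $Q_n$.
A \emph{strong $k$-enumeration} of $X$ is a sequence of finite sets $D_n$,
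given by canonical indices, with $|D_n|\leq k$ and
$D_n\cap X_n\neq\emptyset$. When $k$ is unspecified we call it a
\emph{strong constant-bound enumeration}. A path through $Q$ computes a
strong $1$-enumeration of $Q$.

\begin{theorem}[Liu {\cite[Theorem 1.2]{Liu15}}]\label{liu}
If a tree $Q\subseteq 2^{<\omega}$ without dead ends has no strong
constant-bound enumeration in $\cM$, then for every $A$ there is an
infinite $G\subseteq A$ or $G\subseteq\bar A$ such that $Q$ has none in
$\cM[G]$.
\end{theorem}

This property has since been established for the Erd\H{o}s--Moser and thin
set theorems by Patey \cite{Pth}, for the tree pigeonhole principle by
Chong, Li, Liu and Yang \cite{CLLY}, and for bounded Ramsey's theorem for
pairs by Patey and Shafer \cite{PS}. For $\Pi^0_1$ classes, Monin and Patey
\cite{MPpg} found $G$ inside any partition generic set. These results vary
the combinatorial principle, while the class to be avoided stays in Cantor
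space. Here we remove the restriction on the class.

Theorem \ref{liu} fails as it stands in Baire space. Let $K$ denote
prefix-free complexity, and let $Q$ be the tree of all $s$ with
$K(s(n))\geq n$ for $n<|s|$. It has no computable strong constant-bound
enumeration, since the nodes listed at level $n$ would have complexity
$O(\log n)$. But every DNR function computes a path through $Q$ \cite{KMS},
and there is an $A$ such that all infinite subsets of $A$ and of $\bar A$
compute DNR functions \cite{HJKLS}. The remedy is to bound the number of
\emph{colors} on a finite set instead of the number of its elements.

An \emph{order} is a computable nondecreasing unbounded function
$h:\omega\to\{1,2,\ldots\}$. For $S\subseteq2^\omega$ let
$S\uh m=\{y\uh m:y\in S\}$.

\begin{definition}\label{defenum}
Let $\cF$ be a family of finite subsets of $\omega$, and let $k\geq1$.
\begin{enumerate}
\item $\cF$ is \emph{$k$-Ramsey} if for every finite coloring of $\omega$,
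some $F\in\cF$ receives at most $k$ colors.
\item $\cF$ is \emph{$(k,h)$-slim} if for every $\ell:\omega\to2^\omega$,
some $F\in\cF$ satisfies $|\ell(F)\uh m|\leq k\,h(m)$ for all $m$. It is
\emph{$k$-slim} if it is $(k,h)$-slim for every order $h$.
\end{enumerate}
An \emph{enumeration of $X$ in $\cM$} is a sequence $(E_n)$ of families of
finite sets, uniformly c.e.\ in a member of $\cM$, such that every
$F\in E_n$ meets $X_n$. It is \emph{Ramsey} (\emph{slim}) if there is a $k$
such that all $E_n$ are $k$-Ramsey ($k$-slim).
\end{definition}

A strong constant-bound enumeration yields a slim one, and a slim
enumeration is Ramsey. For subtrees of $2^{<\omega}$ the existence of the
three kinds is equivalent (Fact \ref{compare}). Thus each of the following
two main theorems contains Theorem \ref{liu}.

\begin{theorem}\label{slim}
Let $X$ be any array, for instance any subtree of $\omega^{<\omega}$, with
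no slim enumeration in $\cM$. Then every finite coloring of $\omega$ has an
infinite homogeneous set $G$ such that $X$ has no slim enumeration in
$\cM[G]$. In particular, $X$ has no strong constant-bound enumeration in
$\cM[G]$.
\end{theorem}

We can also ask that $G$ be large. An \emph{$\cM$-ideal} is a proper ideal
of subsets of $\omega$ that contains the finite sets and is a union of
classes, each $\Pi^0_1$ relative to some member of $\cM$. Examples are the
finite sets, the sets $Y$ with $\sum_{x\in Y}1/(x+1)<\infty$, and the sets
without arbitrarily long arithmetic progressions. In this setting we obtain
an exact criterion.

\begin{theorem}\label{ramsey}
For any array $X$ the following are equivalent.
\begin{enumerate}
\item $X$ has no Ramsey enumeration in $\cM$.
\item For every $\cM$-ideal $\cI$, every finite coloring of $\omega$ has a
homogeneous set $G\notin\cI$ such that $X$ has no Ramsey enumeration in
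$\cM[G]$.
\item For every $\cM$-ideal $\cI$ and every $A$, there is a set
$G\notin\cI$, contained in $A$ or in $\bar A$, such that $X$ has no strong
constant-bound enumeration in $\cM[G]$.
\end{enumerate}
\end{theorem}

One would like an equally explicit criterion for avoiding strong
enumerations when $G$ need only be infinite. The hypothesis of Theorem
\ref{slim} is sufficient for this but not necessary, and no hypothesis of
its kind can be both. When $\cM=\{Y:Y\leq_T C\}$, the hypotheses above are
arithmetical in $(C,X)$ by Fact \ref{compact}. In contrast:

\begin{theorem}\label{nonborel}
Let $\mathcal{A}$ be the set of pairs $(C,X)$ such that for every $A$ there
is an infinite $G\subseteq A$ or $G\subseteq\bar A$ for which $C\oplus G$
computes no strong constant-bound enumeration of $X$. Then $\mathcal{A}$ is
not Borel.
\end{theorem}

Our main application concerns Ramsey's theorem for pairs,
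$\mathsf{RT}^2_2$.

\begin{corollary}\label{model}
There is an $\omega$-model of $\mathsf{RCA}_0+\mathsf{RT}^2_2$ such that,
for every order $h$, every infinite set in the model has an element $v$
with $K(v)<h(v)$.
\end{corollary}

Applied to the set of sufficiently long initial segments of a sequence,
this recovers two results of \cite{Liu15}: $\mathsf{RT}^2_2$ does not imply
$\mathsf{WWKL}_0$, and some DNR function computes no sequence of positive
effective Hausdorff dimension. The corollary also excludes infinite sets of
complex strings that are unrelated to each other and whose lengths have no
computable bound. Such sets do not form a compact class.

Section \ref{sec2} fixes notation. Section \ref{sec3} presents the basic
argument and proves Theorem \ref{ramsey}, which gives a short proof of
Theorem \ref{liu} as well. Section \ref{sec4} proves Theorem \ref{slim}.
Section \ref{sec5} derives Corollary \ref{model}, Theorem \ref{nonborel}
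and a criterion for homogeneous trees. Section \ref{sec6} contains some
remarks.

\section{Preliminaries}\label{sec2}

Finite objects are identified with their codes. $\FIN$ is the set of
nonempty finite subsets of $\omega$, and $Y>\sigma$ means that every
element of $Y$ exceeds every element of $\sigma$. A class is
$\Pi^{0,\cM}_1$ if it is $\Pi^0_1$ relative to a member of $\cM$. Such
classes are closed under projection along Cantor space.

A class of sets is \emph{hereditary} if it is nonempty and closed under
subsets. A set belongs to a closed hereditary class iff all its finite
subsets do. Put
\[
\cK\vee\cK'=\{Y:(\exists Z\in\cK)(\exists Z'\in\cK')\ Y\subseteq Z\cup Z'\}.
\]
If $\cK,\cK'$ are nonempty $\Pi^{0,\cM}_1$ classes, this is a hereditary
$\Pi^{0,\cM}_1$ class. Hence an $\cM$-ideal is a union of hereditary
$\Pi^{0,\cM}_1$ classes. Also, the ideal generated by an $\cM$-ideal and a
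$\Pi^{0,\cM}_1$ class is an $\cM$-ideal whenever it is proper.

\begin{fact}\label{compact}
Fix $k,q$ and an order $h$, and consider the properties ``$\cF$ is
$(k,h)$-slim'' and ``every $q$-coloring gives at most $k$ colors to some
member of $\cF$''. Each holds of $\cF$ iff it holds of a finite subfamily,
and each is decidable for finite $\cF$.
\end{fact}

\begin{proof}
For finite $F$, the inequality $|\ell(F)\uh m|\leq kh(m)$ can fail only for
the finitely many $m$ with $h(m)<|F|$. So the maps $\ell$ satisfying it for
all $m$ form a clopen subset of $(2^\omega)^\omega$, which we can compute
from $F$. The first property says that these clopen sets, for $F\in\cF$,
cover a compact space. The second is treated in the same way in $q^\omega$.
\end{proof}

\begin{fact}\label{compare}
If $X$ has a strong constant-bound enumeration in $\cM$, it has a slim one
in $\cM$. Every slim enumeration is Ramsey. If $X_n\subseteq[0,b(n))$ for
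all $n$, where $b\in\cM$, and $X$ has a Ramsey enumeration in $\cM$, then
$X$ has a strong constant-bound enumeration in $\cM$.
\end{fact}

\begin{proof}
For the first claim take $E_n=\{D_n\}$. For the second, write the color of
$v$ in the first $m$ bits of $\ell(v)$ and use an order with $h(m)=1$. For
the third, the coloring $v\mapsto\min(v,b(n))$ shows that some $F\in E_n$
has at most $k$ elements below $b(n)$. Search for one and output
$F\cap[0,b(n))$.
\end{proof}

We prove Theorem \ref{slim} and the implication (1)$\Rightarrow$(2) of
Theorem \ref{ramsey} for countably many arrays at once. Fix a countable set
$\cX$ of arrays that is \emph{directed}: any two members are contained,
level by level, in a third. If each member of $\cX$ satisfies the
hypothesis, a single $G$ will work for all of them.

Let $\Gamma$ range over oracle programs that enumerate a sequence
$(\Gamma_n)$ of families of finite sets. The \emph{requirement}
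$R(\Gamma,C,k,X)$, for $C\in\cM$ and $X\in\cX$, asks for an $n$ such that
either some member of $\Gamma_n^{C\oplus G}$ misses $X_n$, or
$\Gamma_n^{C\oplus G}$ is not $k$-Ramsey (in Section \ref{sec4}: not
$k$-slim).

For $\tau\in\FIN$, let $\Gamma_n^{C\oplus\tau}$ be the finite family
enumerated in $\max\tau$ steps without querying $\tau$ above its maximum. A
\emph{task} is a tuple $a=(\Gamma,C,k,X,\sigma)$ consisting of a
requirement and a finite set $\sigma$. Put
\[
E^a_n(Y)=\bigcup\{\Gamma_n^{C\oplus(\sigma\cup\rho)}:
\rho\in\FIN,\ \rho\subseteq Y,\ \rho>\sigma\}.
\]
This family increases with $Y$, and it is the union of the $E^a_n(\pi)$
over finite $\pi\subseteq Y$. If $\sigma$ is an initial segment of an
infinite set $G$, then
\begin{equation}\label{use}
\Gamma_n^{C\oplus G}\subseteq E^a_n(G\setminus\sigma).
\end{equation}
We call $Y$ \emph{correct for $a$} if, for all $n$, every member of
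$E^a_n(Y)$ meets $X_n$.

\section{Basic ideas and the exact criterion}\label{sec3}

We use Mathias forcing with reservoirs of arbitrary complexity, taken from
an ultrafilter that is chosen in advance. Effective ideals were introduced
into Mathias forcing by Dorais \cite{Dorais}. The maximal ideal below is
dual to the minimal largeness classes of Monin and Patey \cite{MPhyp}, who
also use non-effective reservoirs in \cite{MPpg}. The idea of extracting an
enumeration from a $\Pi^0_1$ class of covers is Liu's \cite{Liu15}.

\subsection{Choosing the ultrafilter}

Assume that no member of $\cX$ has a Ramsey enumeration in $\cM$. By Zorn's
lemma we may enlarge $\cI$ and assume that it is maximal among
$\cM$-ideals.

\begin{fact}\label{max}
If a $\Pi^{0,\cM}_1$ class $\cD$ is not contained in $\cI$, then every
ultrafilter disjoint from $\cI$ contains a member of $\cD$.
\end{fact}

\begin{proof}
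By maximality, $\omega$ is the union of a member of $\cI$ and finitely many
members of $\cD$.
\end{proof}

For a task $a=(\Gamma,C,k,X,\sigma)$, let $\cD^a_{n,q}$ be the class of all
$Y$ such that some $q$-coloring gives more than $k$ colors to every member
of $E^a_n(Y)$. It is $\Pi^{0,\cM}_1$ by Fact \ref{compact}. Call $a$ a
\emph{Ramsey task} if $\cD^a_{n,q}\subseteq\cI$ for all $n,q$.

\begin{lemma}\label{nocover}
The set $\omega$ is not the union of a member of $\cI$ and finitely many
sets, each correct for some Ramsey task.
\end{lemma}

\begin{proof}
Suppose $\omega=Y_0\cup\dots\cup Y_r$, where $Y_0$ lies in a
$\Pi^{0,\cM}_1$ class $\cK\subseteq\cI$ and, for $i\geq1$, $Y_i$ is correct
for a Ramsey task $a_i$ with bound $k_i$. Choose $X\in\cX$ containing the
arrays of these tasks. Let $\cC$ be the $\Pi^{0,\cM}_1$ class of covers
$(Z_0,\ldots,Z_r)$ of $\omega$ with $Z_0\in\cK$. Put a finite set $F$ in
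$E_n$ iff
\[
(\forall (Z_0,\ldots,Z_r)\in\cC)(\exists i\geq1)
(\exists F'\in E^{a_i}_n(Z_i))\ F'\subseteq F.
\]
By compactness this relation is c.e.\ in a member of $\cM$. Since
$(Y_0,\ldots,Y_r)\in\cC$, every $F\in E_n$ meets $X_n$. We reach a
contradiction by showing that $E_n$ is $(k_1+\dots+k_r)$-Ramsey.

Fix $d:\omega\to q$ and an ultrafilter $\cU_0$ disjoint from $\cI$. For
each $i\geq 1$ there is a set $S_i$ of at most $k_i$ colors such that, for
every $Z\in\cU_0$, some member of $E^{a_i}_n(Z)$ lies in $d^{-1}(S_i)$.
Otherwise, intersecting one counterexample $Z$ for each of the finitely
many candidates $S_i$ would give a member of $\cU_0$ in
$\cD^{a_i}_{n,q}\subseteq\cI$.

Let $V=d^{-1}(S_1\cup\dots\cup S_r)$. Each cover in $\cC$ has a part
$Z_i\in\cU_0$, necessarily with $i\geq1$, and then some member of
$E^{a_i}_n(Z_i)$ lies in $V$. By compactness of $\cC$, some finite
$F\subseteq V$ belongs to $E_n$.
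\end{proof}

By the lemma, we can fix an ultrafilter $\cU$ that contains no member of
$\cI$ and no set that is correct for a Ramsey task.

\subsection{Satisfying the requirements}

We prove (1)$\Rightarrow$(2) of Theorem \ref{ramsey}. A condition is a pair
$(\sigma,Y)$ with $\sigma$ finite, $Y\in\cU$ and $Y>\sigma$. It commits us
to $\sigma\subseteq G\subseteq\sigma\cup Y$. To \emph{add} a nonempty finite
$\rho\subseteq Y$ is to pass to
$(\sigma\cup\rho,\,Y\setminus[0,\max\rho])$. Start with $\sigma=\emptyset$
and the color class that belongs to $\cU$. Then take the following
countably many steps in turn.

For each hereditary $\Pi^{0,\cM}_1$ class $\cK\subseteq\cI$ we have
$Y\notin\cK$, so we can add a finite $\rho\subseteq Y$ with
$\rho\notin\cK$. These steps ensure $G\notin\cI$, so $G$ is infinite.

For each requirement $R(\Gamma,C,k,X)$, let $a$ be the task formed with the
current $\sigma$.

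\textbf{Case i}: $a$ is a Ramsey task. Then $Y$ is not correct for $a$. Add
a $\rho\subseteq Y$ such that, for some $n$, a member of
$\Gamma_n^{C\oplus(\sigma\cup\rho)}$ misses $X_n$.

\textbf{Case ii}: $\cD^a_{n,q}\not\subseteq\cI$ for some $n,q$. By Fact
\ref{max} there is $Z\in\cU\cap\cD^a_{n,q}$. Pass to $(\sigma,Y\cap Z)$. By
\eqref{use}, $\Gamma_n^{C\oplus G}$ is not $k$-Ramsey.

In both cases the requirement is met. This proves (1)$\Rightarrow$(2), and
(2)$\Rightarrow$(3) follows from Fact \ref{compare}.

\subsection{The converse}\label{converse}

To prove (3)$\Rightarrow$(1), let $(E_n)$ be an enumeration of $X$ in $\cM$
with every $E_n$ $k$-Ramsey. Identify $\omega$ computably with the set
$\Omega$ of nonempty sequences $(D_0,\ldots,D_m)$ of sets of size at most
$k$. Let $A$ consist of the sequences in which every $D_n$ meets $X_n$.

Call $(T_n)_{n\in\omega}$ a \emph{transversal} if each $T_n$ meets every
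member of $E_n$. Let $\cK$ be the class of all $Y\subseteq\Omega$ for which
there is a transversal such that every sequence in $Y$ has a coordinate
$D_n$ disjoint from $T_n$. This class is $\Pi^{0,\cM}_1$. It contains
$\bar A$, because $X$ is a transversal. Let $\cI$ be the ideal generated by
$\cK$ and the sets $\Omega_m$ of sequences of length at most $m$.

We check that $\cI$ is proper. Take transversals $(T^1_n),\ldots,(T^r_n)$
and a number $m$. For each $n\leq m$, color $v$ by $\{i:v\in T^i_n\}$ and
pick $F\in E_n$ with at most $k$ colors. Let $D_n\subseteq F$ contain one
point of each of these colors. Since $F$ meets every $T^i_n$, so does
$D_n$. Thus $(D_0,\ldots,D_m)$ lies neither in $\Omega_m$ nor in any member
of $\cK$ witnessed by one of these transversals.

So $\cI$ is an $\cM$-ideal. A set $G\notin\cI$ contained in $A$ or $\bar A$
must be contained in $A$, and it contains arbitrarily long sequences. It
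therefore computes a strong $k$-enumeration of $X$. This completes the
proof of Theorem \ref{ramsey}.

\section{Construction and verification}\label{sec4}

We now prove Theorem \ref{slim}. Assume that no member of $\cX$ has a slim
enumeration in $\cM$. We will also make $G$ \emph{cohesive for $\cM$}: for
each $B\in\cM$, one of $G\cap B$ and $G\setminus B$ is finite.

Lemma \ref{nocover} had to control one finite coloring of the output. Now
we must control infinitely many, at a prescribed rate. To do so we replace
the reservoir by a family of forbidden finite sets. The thinning operation
below is modeled on Baumgartner's $I$-ultrafilters \cite{Baum}. The use of
Lemma \ref{idem} follows the Galvin--Glazer proof of Hindman's theorem (see
\cite{HS}).

\subsection{Some operations}

Call $S\subseteq2^\omega$ \emph{$h$-thin} if $|S\uh m|\leq h(m)$ for all
$m$.

\begin{definition}
Let $\cK$ be a hereditary class of subsets of $\FIN$ and $h$ an order. Put
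$H\in\cK^h$ iff there is $\ell:\FIN\to2^\omega$ such that every
$H'\subseteq H$ with $\ell(H')$ $h$-thin belongs to $\cK$. An ideal $\cN$
on $\FIN$ is \emph{traceable} if $\cN^h=\cN$ for every order $h$.
\end{definition}

Thus $\cN$ is traceable iff, for all $H\notin\cN$, $\ell$ and $h$, there is
$H'\subseteq H$ with $H'\notin\cN$ and $\ell(H')$ $h$-thin. The class
$\cK^h$ is hereditary, contains $\cK$, and increases with $\cK$. If $\cK$
is $\Pi^0_1$, so is $\cK^h$. Indeed, only finite $H'$ need be tested, and
for these ``$H'\subseteq H$ and $\ell(H')$ is $h$-thin'' is an effectively
clopen condition on $(H,\ell)$.

\begin{fact}\label{trace}
Let $\cK_0\subseteq\cK_1\subseteq\cdots$ be hereditary classes whose union
$\cN$ is an ideal. If $\cK_j^g\subseteq\cN$ for all $j$ and all orders $g$,
then $\cN$ is traceable.
\end{fact}

\begin{proof}
Fix $H\notin\cN$, $\ell$ and $h$, and let $g=\lfloor\sqrt h\rfloor$. Choose
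$y\in2^\omega$ bit by bit so that
$H_m=\{\rho\in H:\ell(\rho)\uh m=y\uh m\}\notin\cN$ for all $m$. Choose
$m_j$ with $g(m_j)\geq j+2$. As $H_{m_j}\notin\cK_j^g$, it has a subfamily
$H'_j\notin\cK_j$ with $\ell(H'_j)$ $g$-thin. Then
$H'=\bigcup_jH'_j\notin\cN$. At level $m$, the indices $j$ with $m_j\geq m$
contribute only $y\uh m$, and there are at most $g(m)-1$ other indices. So
$|\ell(H')\uh m|\leq1+(g(m)-1)g(m)\leq h(m)$.
\end{proof}

Let $\cB_j$ be the $\Pi^0_1$ class of all $H\subseteq\FIN$ such that, for
some $c:\omega\to j+1$, no $\rho\in H$ with $\min\rho\geq j$ is
monochromatic. List the orders as $h_0,h_1,\ldots$, each infinitely often;
the list need not be effective. Define
\[
\cB_{j,0}=\cB_j,\qquad
\cB_{j,t+1}=(\cB_{j,t}\vee\cB_{j,t})^{h_t},\qquad
\cJ=\bigcup_{j,t}\cB_{j,t}.
\]
The $\cB_{j,t}$ are hereditary $\Pi^0_1$ classes, increasing in both
indices. So $\cJ$ is an ideal, and it is traceable by Fact \ref{trace}
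applied to the classes $\cB_{j,j}$. One-point sets are $h$-thin, so by
induction on $t$ no member of $\cB_{j,t}$ contains a singleton $\{x\}$ with
$x\geq j$. Hence $\FIN\notin\cJ$. For a finite coloring $c$ and a number
$j$, the family
\[
L(c,j)=\{\pi\in\FIN:\pi\text{ is not monochromatic for }c,\text{ or }\min\pi<j\}
\]
is upward closed and belongs to $\cJ$.

Write $H\up$ for the upward closure of $H$ in $\FIN$ under inclusion. For a
collection $\cS$ of subsets of $\FIN$, the \emph{base} of $\cS$ consists of
$\FIN$ and all finite intersections of families $H\up$ with $H\in\cS$. Call
$\cS$ \emph{centered} if its base is disjoint from $\cJ$. The union of a
chain of centered collections is centered. For centered $\cS$ put
\[
\cN(\cS)=\{H:H\up\cap P\in\cJ\text{ for some }P\text{ in the base of }\cS\}.
\]
This is an ideal, it is disjoint from $\cS$, and it contains every
$L(c,j)$. Moreover, $\cS\cup\{H\}$ is centered iff $H\notin\cN(\cS)$.

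\begin{fact}\label{ctble}
If $\cS$ is countable and centered, then $\cN(\cS)$ is traceable.
\end{fact}

\begin{proof}
Choose $P_0\supseteq P_1\supseteq\cdots$ in the base so that every member
of the base contains some $P_j$. Let $\cK_j=\{H:H\up\cap P_j\in\cJ\}$. By
Fact \ref{trace} it suffices to show $\cK_j^g=\cK_j$. Let $H\notin\cK_j$
and $\ell$ be given. For each $\pi\in H\up\cap P_j$ choose $e(\pi)\in H$
with $e(\pi)\subseteq\pi$. Since $\cJ$ is traceable, there is
$U\subseteq H\up\cap P_j$ with $U\notin\cJ$ and $\ell(e(U))$ $g$-thin. Now
$e(U)\subseteq H$, and $e(U)\notin\cK_j$ because
$U\subseteq e(U)\up\cap P_j$.
\end{proof}

\subsection{Construction}

Let $\cS_0$ be maximal among the centered collections whose members belong
to $\cM$. Every family in $\cM\setminus\cS_0$ then lies in $\cN(\cS_0)$.
For a task $a=(\Gamma,C,k,X,\sigma)$ define
\begin{align*}
P^a_{n,h}&=\{\pi\in\FIN:E^a_n(\pi)\text{ is }(k,h)\text{-slim}\},\\
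W^a&=\{\rho\in\FIN:\rho>\sigma\ \wedge\ (\exists n)
(\exists F\in\Gamma_n^{C\oplus(\sigma\cup\rho)})\ F\cap X_n=\emptyset\}.
\end{align*}
Each $P^a_{n,h}$ is upward closed, and it belongs to $\cM$ by Fact
\ref{compact}. The family $(W^a)\up$ consists of the finite sets that are
not correct for $a$. Call $a$ a \emph{slim task} if $P^a_{n,h}\in\cS_0$ for
all $n$ and all orders $h$. We need two lemmas, which are proved in the
next subsection.

\begin{lemma}\label{errors}
The collection $\cS_0\cup\{W^a:a\text{ is a slim task}\}$ is centered.
\end{lemma}

Extend this collection to a maximal centered collection $\cP$, now with no
restriction on its members. Its complement is the ideal $\cN=\cN(\cP)$. For
$N\subseteq\FIN$ and $\tau\in\FIN$, let
$N/\tau=\{\rho\in\FIN:\tau\cup\rho\in N\}$.

\begin{lemma}\label{idem}
If $N\in\cN$ is upward closed, then $\{\tau:N/\tau\notin\cN\}\in\cN$.
\end{lemma}

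A \emph{condition} is a pair $(\sigma,N)$ with $\sigma$ finite and
$N\in\cN$ upward closed. A set $G$ \emph{satisfies} it if $\sigma$ is an
initial segment of $G$ and no subset of $G\setminus\sigma$ belongs to $N$.
There are three ways to change a condition.

\begin{itemize}
\item To \emph{forbid} an upward closed $N'\in\cN$, pass to
$(\sigma,N\cup N')$.
\item To \emph{decide} a finite coloring $c$ with color classes $A_i$,
forbid one of the families $\{\pi:\pi\not\subseteq A_i\}$. One of them is
in $\cN$, since they are upward closed and their intersection is
$L(c,0)\in\cJ$.
\item To \emph{extend through} $W\in\cP$, pick $\tau\in W$ with
$\tau>\sigma$, $\tau\notin N$ and $N/\tau\in\cN$, and pass to
$(\sigma\cup\tau,N/\tau)$. Such a $\tau$ exists, because each of the three
demands excludes only a family in $\cN$. For the third this is Lemma
\ref{idem}.
\end{itemize}

Start with $(\emptyset,\emptyset)$ and decide the given coloring. Then,
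interleaving the steps, extend through $\FIN$ infinitely often, decide the
characteristic function of each $B\in\cM$, and treat each requirement as
follows. Let $a$ be the task formed from the requirement and the current
$\sigma$.

\textbf{Case i}: $a$ is a slim task. Extend through $W^a$.

\textbf{Case ii}: some $P^a_{n,h}$ is not in $\cS_0$. Then it lies in
$\cN(\cS_0)\subseteq\cN$. Forbid it.

Let $G$ be the union of the finite sets $\sigma$.

\subsection{Verification}

A set $Y$ that satisfies a condition also satisfies the preceding one. Only
an extension needs checking. Suppose $Y$ satisfies
$(\sigma\cup\tau,N/\tau)$ and $\pi\subseteq Y\setminus\sigma$ is in $N$. As
$N$ is upward closed and $\tau\notin N$, the set $\pi\setminus\tau$ is
nonempty and belongs to $N/\tau$, a contradiction. Since $\sigma$ itself
satisfies $(\sigma,N)$, it follows that $G$ satisfies every condition of
the construction.

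Thus $G$ is infinite, homogeneous and cohesive for $\cM$. In Case i some
member of some $\Gamma_n^{C\oplus G}$ misses $X_n$. In Case ii no finite
$\pi\subseteq G\setminus\sigma$ makes $E^a_n(\pi)$ $(k,h)$-slim, so
$\Gamma_n^{C\oplus G}$ is not $(k,h)$-slim by \eqref{use} and Fact
\ref{compact}. Theorem \ref{slim} follows once the two lemmas are proved.

\begin{proof}[Proof of Lemma \ref{errors}]
Suppose not. Then there are $P$ in the base of $\cS_0$, slim tasks
$a_1,\ldots,a_r$ with bounds $k_1,\ldots,k_r$, and $j$ such that
\begin{equation}\label{small}
P\cap(W^{a_1})\up\cap\dots\cap(W^{a_r})\up\in\cB_{j,j}.
\end{equation}
Note that $P\in\cM$. Choose $X\in\cX$ containing the arrays of these tasks,
and let $k=k_1+\dots+k_r$. For finite $F$ put
\begin{align*}
U_n(F)&=\{\pi\in P:(\forall i)(\exists F'\in E^{a_i}_n(\pi))\ F'\subseteq F\},\\
E_n&=\{F:U_n(F)\notin\cB_{j,j}\}.
\end{align*}
Since $\cB_{j,j}$ is $\Pi^0_1$, the $E_n$ are uniformly c.e.\ in a member
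of $\cM$. If $F$ misses $X_n$, then $U_n(F)$ is contained in the family in
\eqref{small}, so $F\notin E_n$. Hence $(E_n)$ is an enumeration of $X$ in
$\cM$. We reach a contradiction by showing that each $E_n$ is $k$-slim.

Fix $\ell:\omega\to2^\omega$ and an order $h$, and let
$g=\lfloor\sqrt h\rfloor$. The tasks are slim, so
$U=P\cap\bigcap_iP^{a_i}_{n,g}\notin\cJ$. For each $\pi\in U$ we can choose
one member from each $E^{a_i}_n(\pi)$ so that their union $F_\pi$ satisfies
\[
|\ell(F_\pi)\uh m|\leq k\,g(m)\quad\text{for all }m.
\]
List the binary strings in order of length. Let $\lambda(\pi)\in2^\omega$
be the characteristic sequence of the set of initial segments of members of
$\ell(F_\pi)$. Then $\lambda(\pi)\uh2^{m+1}$ determines
$\ell(F_\pi)\uh m$. Take an order $g'$ with $g'(2^{m+1})=g(m)$ for all $m$.
As $\cJ$ is traceable, there is $U'\subseteq U$ with $U'\notin\cJ$ and
$\lambda(U')$ $g'$-thin.

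Choose a finite $U''\subseteq U'$ outside $\cB_{j,j}$, and let
$F=\bigcup_{\pi\in U''}F_\pi$. Then $U''\subseteq U_n(F)$, so $F\in E_n$.
For each $m$ there are at most $g(m)$ different sets $\ell(F_\pi)\uh m$
with $\pi\in U''$. Therefore
$|\ell(F)\uh m|\leq k\,g(m)^2\leq k\,h(m)$.
\end{proof}

Lemma \ref{idem} rests on the following combinatorial statement.

\begin{lemma}\label{sum}
If $\cS=\{T\}\cup\{H_\tau:\tau\in T\}$ is centered, then the \emph{sum}
\[
\Sigma=\{\tau\cup\rho:\tau\in T,\ \rho\in H_\tau\}
\]
does not belong to $\cJ$.
\end{lemma}

\begin{proof}
Fix $j$. We show by induction on $t$ that no such sum lies in $\cB_{j,t}$.

For $t=0$, let $c:\omega\to j+1$ and $L=L(c,j)$. Since $L\in\cN(\cS)$,
there is a color $i$ such that the family $T^*$ of members of
$T\setminus L$ of color $i$ is not in $\cN(\cS)$. Pick $\tau\in T^*$. Then
$(T^*)\up\cap(H_\tau)\up\notin\cJ$, so this family contains some
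$\pi\notin L$. The set $\pi$ has color $i$ and contains some
$\rho\in H_\tau$. Thus $\tau\cup\rho\in\Sigma$ is monochromatic with
minimum at least $j$. As $c$ was arbitrary, $\Sigma\notin\cB_j$.

Now suppose that $\ell$ witnesses $\Sigma\in(\cB_{j,t}\vee\cB_{j,t})^h$,
where $h=h_t$. Let $g=\lfloor\sqrt h\rfloor$, list $T$ as
$\tau_0,\tau_1,\ldots$ without repetition, and choose $m_i$ with
$g(m_i)\geq i+2$. We will successively \emph{select} countably many
families. Each is chosen outside $\cN(\cS)$ and then added to $\cS$. So
$\cS$ stays countable and centered, and Fact \ref{ctble} applies at every
stage.

For $i=0,1,\ldots$ select $H'_i\subseteq H_{\tau_i}$ such that
\[
S_i=\{\ell(\tau_i\cup\rho):\rho\in H'_i\}
\]
is $g$-thin and all its members agree on the first $m_i$ bits. To do this,
split $H_{\tau_i}$ into finitely many pieces according to those bits, and
apply Fact \ref{ctble} to a piece outside $\cN(\cS)$. Fix $y_i\in S_i$.
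Next use Fact \ref{ctble} to select $T'\subseteq T$ such that
$\{y_i:\tau_i\in T'\}$ is $g$-thin. Let
$\Sigma'=\{\tau_i\cup\rho:\tau_i\in T',\ \rho\in H'_i\}$. Then
\[
\ell(\Sigma')\uh m\subseteq\{y_i\uh m:\tau_i\in T'\}\cup
\bigcup_{i:\,m_i<m}S_i\uh m,
\]
and the right side has at most $g(m)+(g(m)-1)g(m)\leq h(m)$ elements. By
the choice of $\ell$, we have $\Sigma'\subseteq\Sigma_0\cup\Sigma_1$ for
some $\Sigma_0,\Sigma_1\in\cB_{j,t}$.

For each $\tau_i\in T'$ in turn, choose $\varepsilon_i\in\{0,1\}$ so that
we can select
\[
H''_i=\{\rho\in H'_i:\tau_i\cup\rho\in\Sigma_{\varepsilon_i}\}.
\]
Finally choose $\varepsilon$ so that we can select
$T''=\{\tau_i\in T':\varepsilon_i=\varepsilon\}$. The collection
$\{T''\}\cup\{H''_i:\tau_i\in T''\}$ is centered, and its sum is contained
in $\Sigma_\varepsilon\in\cB_{j,t}$. This contradicts the induction
hypothesis.
\end{proof}

\begin{proof}[Proof of Lemma \ref{idem}]
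Choose $P$ in the base of $\cP$ with $N\cap P\in\cJ$. Suppose that
$T=\{\tau:N/\tau\in\cP\}$ belongs to $\cP$. For $\tau\in T$, the family
$H_\tau=(N/\tau)\cap P$ is in the base of $\cP$. So
$\{T\}\cup\{H_\tau:\tau\in T\}$ is centered. Its sum is contained in
$N\cap P$, because $P$ is upward closed. This contradicts Lemma \ref{sum}.
\end{proof}

\begin{remark}\label{rel}
For a fixed $Z\in\cM$, the whole proof remains valid if ``order'' means
``$Z$-computable order'', including in Definition \ref{defenum}. The
classes $\cB_{j,t}$ are then $\Pi^0_1$ relative to $Z$.
\end{remark}

\section{Applications}\label{sec5}

To apply Theorem \ref{slim} we use just one map $\ell$.

\begin{lemma}\label{sparse}
If $\cF$ is $(k,h)$-slim, then some $F\in\cF$ satisfies
$|F\cap[0,v]|\leq k\,h(v)$ for all $v$.
\end{lemma}

\begin{proof}
Take $\ell(u)=0^u1^\omega$. The strings $\ell(u)\uh v$ with $u\leq v$ are
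distinct.
\end{proof}

For an order $h$, let $X^h_n=\{v\geq n:K(v)\geq h(v)\}$. The arrays $X^h$
form a countable directed set, since the minimum of two orders is an order.

\begin{lemma}\label{complex}
No $X^h$ has a uniformly c.e.\ slim enumeration.
\end{lemma}

\begin{proof}
Suppose $(E_n)$ is one, with bound $k$. Given $j$, compute the least $n$
with $h(n)\geq j$, and search for $F\in E_n$ as in Lemma \ref{sparse}. Take
$v\in F\cap X^h_n$. This number is computable from $j\leq h(v)$ and its
position in $F$, which is at most $kh(v)$. Hence
$h(v)\leq K(v)\leq4\log_2h(v)+O(1)$, with a constant independent of $j$.
This is impossible for large $j$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{model}]
Call $\cM$ \emph{good} if no $X^h$ has a slim enumeration in $\cM$. The
class of computable sets is good by Lemma \ref{complex}, and the union of a
countable chain of good classes is good. An infinite set on which $K\geq h$
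computes a strong $1$-enumeration of $X^h$, so it belongs to no good class.

Let $\cM$ be good and let $f\in\cM$ be a $2$-coloring of pairs. We follow
the decomposition of Cholak, Jockusch and Slaman \cite{CJS}. Section
\ref{sec4} gives a set $G=\{x_0<x_1<\cdots\}$, cohesive for $\cM$, with
$\cM[G]$ good. So $c(i)=\lim_jf(x_i,x_j)$ exists for all $i$. A second
application gives an infinite $c$-homogeneous set $H$ with $\cM[G][H]$
good. From $f\oplus G\oplus H$ we compute an infinite $f$-homogeneous
subset of $\{x_i:i\in H\}$ by choosing its elements one at a time. Iterate
this step $\omega$ times, so that every coloring that appears is eventually
treated. The union is the required model.
\end{proof}

Every $\omega$-model of $\mathsf{RCA}_0+\mathsf{RT}^2_2$ contains a DNR
function \cite{HJKLS}, so we also obtain the following.

\begin{corollary}
There is a DNR function that computes no infinite set on which $K$ is
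bounded below by an order.
\end{corollary}

Liu \cite[Section 5]{Liu15} characterized the avoidable homogeneous trees
among those that are computably bounded and effectively closed. For sets
outside an $\cM$-ideal we can drop both assumptions.

\begin{corollary}
Let $Q=\{s\in\omega^{<\omega}:(\forall n<|s|)\ s(n)\in X_n\}$, where the
$X_n$ are nonempty. Then $Q$ has no Ramsey enumeration in $\cM$ iff, for
every $\cM$-ideal $\cI$, every finite coloring has a homogeneous set
$G\notin\cI$ such that $\cM[G]$ contains no path through $Q$.
\end{corollary}

\begin{proof}
The forward direction follows from Theorem \ref{ramsey}. If $Q$ has a
Ramsey enumeration in $\cM$, take $\cI$ and $A$ from Subsection
\ref{converse} for the array $(Q_n)$. Color $(D_0,\ldots,D_m)\in A$ by the
position in $D_m$ of the least element of $D_m\cap Q_m$, and give $\bar A$
a further color. A homogeneous $G\notin\cI$ computes arbitrarily long nodes
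of $Q$. So it computes an element of each $X_n$, uniformly in $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonborel}]
Let $T\subseteq\omega^{<\omega}$ be a tree. Call
$\{x_0<\dots<x_{r-1}\}\in\FIN$ \emph{$T$-large} if $T$ has no node $s$ of
length $r$ with $s(i)\leq x_i$ for all $i<r$. For $D\subseteq\omega$, let
$X(T,D)_n$ consist of the $T$-large sets that have minimum at least $n$ and
lie in $D$ or in $\bar D$. The map $(T,D)\mapsto X(T,D)$ is continuous. We
claim that
\begin{equation}\label{ill}
T\text{ has a path}\iff
\{D:(T,X(T,D))\in\mathcal{A}\}\text{ is comeager}.
\end{equation}
This suffices. The quantifier ``for comeager many $D$'' preserves Borel
sets, while the set of trees with a path is not Borel
\cite[16.1 and 27.1]{Kechris}.

Suppose $T$ has no path. By K\"onig's lemma, every infinite set has a
$T$-large initial segment. So for every infinite $G\subseteq D$ or
$G\subseteq\bar D$, the set $T\oplus G$ computes a strong $1$-enumeration
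of $X(T,D)$. The set on the right of \eqref{ill} is then empty.

Suppose $p$ is a path through $T$, and let $Z=T\oplus p$. Call
$\pi\in\FIN$ \emph{short} if $\max\pi<p(|\pi|-1)$. There are finitely many
short sets of each size. Every $T$-large set has a short initial segment,
since it has $x_i<p(i)$ for some $i$. Define $X'(D)$ like $X(T,D)$, with
``short'' in place of ``$T$-large''. Using $Z$, a strong $k$-enumeration of
$X(T,D)$ can be converted into one of $X'(D)$. By Theorem \ref{slim} and
Remark \ref{rel}, it is enough to show that for comeager many $D$, the
array $X'(D)$ has no $Z$-c.e.\ enumeration that is slim for $Z$-computable
orders.

Take a strictly increasing $b\leq_TZ$ such that every short set of size at
most $s$ has code at most $b(s)$. Take a $Z$-computable order $g$ with
$g(b(s))=\lfloor\sqrt s\rfloor$ for $s\geq1$. Fix $k$, a $Z$-c.e.\ sequence
$(E_n)$ of $(k,g)$-slim families, and a binary string $\delta$. Choose
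$n\geq|\delta|$ so large that all short sets with minimum at least $n$ have
size at least $4k^2$.

Choose $F\in E_n$ by Lemma \ref{sparse}. Let $\pi_1,\ldots,\pi_r$ be the
short sets with minimum at least $n$ that are coded in $F$, listed by
nondecreasing size. Then
\[
i\leq|F\cap[0,b(|\pi_i|)]|\leq k\sqrt{|\pi_i|}\leq|\pi_i|/2 .
\]
So we can successively choose two points from each $\pi_i$, all of them
distinct. Extend $\delta$ to give different values to the two points of
each pair. For every $D$ beginning with this extension, $F$ misses
$X'(D)_n$. Thus $(E_n)$ is an enumeration of $X'(D)$ only for a nowhere
dense set of $D$. There are countably many choices of $k$ and $(E_n)$,
which proves \eqref{ill}.
\end{proof}

\section{Remarks}\label{sec6}

\begin{remark}
The hypothesis of Theorem \ref{slim} is strictly weaker than condition (1)
of Theorem \ref{ramsey}. Let $h$ be an order with $2^{h(v)}=o(v)$, and let
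$E_n$ consist of the nonempty finite $F\subseteq[n,\infty)$ with
$|F|\geq2^{h(\max F)}$. By counting programs, each such $F$ meets $X^h_n$.
By the finite pigeonhole principle, $E_n$ is $1$-Ramsey. So $X^h$ has a
c.e.\ Ramsey enumeration but, by Lemma \ref{complex}, no c.e.\ slim one.

For this $h$, the set $\{v:K(v)\geq h(v)\}$ is co-c.e.\ and has density
$1$, yet it has no infinite subset in the model of Corollary \ref{model}.
For a non-effective construction of a dense set whose infinite subsets can
be avoided, see Harrison-Trainor, Liu and Lutz \cite[Section 7]{HLL}.
\end{remark}

\begin{remark}
Directedness of $\cX$ cannot be dropped, even in Cantor space. Patey showed
that $\mathsf{RT}^2_2$ does not always avoid strong constant-bound
enumerations of two closed sets at once; see \cite[Section 1.4]{DGHPT}.
\end{remark}

\begin{question}
The proof of Theorem \ref{nonborel} uses non-effective arrays. Is the set
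of indices of uniformly co-c.e.\ arrays $X$ with
$(\emptyset,X)\in\mathcal{A}$ hyperarithmetical?
\end{question}

\end{document}
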